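\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\mep}{m_{\varepsilon}}
\newcommand{\I}{\mathcal{I}}

\title[Benefit of directed movement]
{On the benefit of directed movement for the diffusive logistic equation in convex habitats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cosner and Lou asked whether movement up the gradient of resources always benefits a population, and proved that an infinitesimal amount of it does when the habitat is convex. We settle the question for arbitrary advection rates. In a convex habitat of any dimension, every positive advection rate gives a strictly larger growth rate than random diffusion alone. On an interval the growth rate is strictly increasing in the advection rate. In two or more dimensions monotonicity fails completely: the growth rates at finitely many positive advection rates can be any numbers exceeding the growth rate without advection. The examples come from concentrating resources in a small set. The lower bound comes from an entropy inequality for the heat semigroup.
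\end{abstract}

\maketitle

\section{Introduction}

We study the logistic equation with diffusion and directed movement
\begin{equation}\label{main_eq}
\begin{cases}
u_t=d\,\nabla\cdot(\nabla u-\alpha u\nabla m)+u(m(x)-u) &\text{in}\;\;\Omega\times(0,\infty),\\
\partial_\nu u-\alpha u\,\partial_\nu m=0 &\text{on}\;\;\partial\Omega\times(0,\infty),
\end{cases}
\end{equation}
which was introduced by Belgacem and Cosner \cite{BC}. Here $\Omega\subset\R^n$ is a bounded domain with smooth boundary and outer normal $\nu$, while $d>0$ and $\alpha\ge0$ are constants. In ecological terms, $u$ is the density of a species and $m\in C^2(\overline\Omega)$ describes the resources, with negative values in hostile places. The advection rate $\alpha$ measures how strongly individuals head for better places. Nobody crosses the boundary.

Substituting $u=e^{\alpha m}\psi$ in the linearization at $u=0$ shows that a small population grows at the exponential rate
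\begin{equation}\label{sigma}
\sigma(\alpha)=\sigma(\alpha;d,m):=\max_{\psi\in H^1(\Omega)\setminus\{0\}}
\frac{\int_\Omega e^{\alpha m}(m\psi^2-d|\nabla\psi|^2)}{\int_\Omega e^{\alpha m}\psi^2}.
\end{equation}
We use \eqref{sigma} as the definition of $\sigma$ for every $m\in L^\infty(\Omega)$. The sign of $\sigma$ decides the fate of the species.

\begin{proposition}[\cite{BC,CC}]\label{prop1}
If $\sigma(\alpha)>0$, then \eqref{main_eq} has a unique positive steady state, and it attracts all positive solutions. If $\sigma(\alpha)\le0$, then all positive solutions tend to zero as $t\to\infty$.
\end{proposition}

The same information is often expressed by the threshold
\[
\lambda_*(\alpha):=\inf\biggl\{\frac{\int_\Omega e^{\alpha m}|\nabla\psi|^2}{\int_\Omega e^{\alpha m}m\psi^2}\;\bigg|\;\psi\in H^1(\Omega),\ \int_\Omega e^{\alpha m}m\psi^2>0\biggr\}.
\]
Indeed, $\sigma(\alpha)>0$ exactly when $\lambda_*(\alpha)<1/d$. So a change of $\alpha$ benefits the species if it raises $\sigma$ or lowers $\lambda_*$.

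The two ends of the range of $\alpha$ are well understood. Belgacem and Cosner \cite{BC} showed that the species persists for all large $\alpha$ if $m$ is positive somewhere. Principal eigenvalues in the limit of large advection were analyzed by Chen and Lou \cite{ChenLou}. For small $\alpha$, Cosner and Lou \cite{CL} proved that $\lambda_*'(0)<0$ if $\Omega$ is convex, and found non-convex habitats in which a small advection is harmful. See \cite{CCL1,CCL2} for the consequences for competing species, \cite{CDP} for the optimization of $m$ at fixed $\alpha$, and \cite{Cosner,LLL,Lou} for surveys.

Our subject is the question in the title of \cite{CL}: ``Does movement toward better environments always benefit a population?'' For a convex habitat and a general advection rate it has two readings.
\begin{enumerate}
\item[(Q1)] Is $\sigma(\alpha)>\sigma(0)$ for every $\alpha>0$?
\item[(Q2)] Is $\sigma(\alpha)$ increasing for all $\alpha\ge0$?
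\end{enumerate}
As far as we know, both have remained open for general $m$. We answer them by finding all the values that $\sigma$ can take at finitely many advection rates.

\begin{theorem}\label{main_thm}
Let $\Omega$ be convex, $d>0$ and $0=\alpha_0<\alpha_1<\dots<\alpha_N$ with $N\ge1$. Let $S$ be the set of the vectors $(\sigma(\alpha_0),\dots,\sigma(\alpha_N))$ obtained from all nonconstant $m\in C^2(\overline\Omega)$. Then
\[
S=\begin{cases}
\{\,s\in\R^{N+1}\mid s_0<s_1<\dots<s_N\,\} &\text{if}\;\;n=1,\\
\{\,s\in\R^{N+1}\mid s_0<s_j\ \text{for}\ j=1,\dots,N\,\} &\text{if}\;\;n\ge2.
\end{cases}
\]
\end{theorem}

Thus the answer to (Q1) is yes in every dimension, and the answer to (Q2) is yes only for $n=1$. For $n\ge2$, even in a ball, the species can alternate between persistence and extinction any prescribed number of times as $\alpha$ grows. The harm done by additional advection is also unbounded.

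\begin{theorem}\label{ratio_thm}
Let $n\ge2$ and $0<\alpha_1<\alpha_2$. For every $R>1$ there is $m\in C^\infty(\overline\Omega)$ such that $\lambda_*(\alpha_1)<1/R$ and $R\le\lambda_*(\alpha_2)<\infty$.
\end{theorem}

The examples take the idea of concentrating resources from Inoue and Kuto \cite{IK}. They considered the ratio of total population to total resources for $\alpha=0$, which is less than $3$ on an interval by Bai, He and Li \cite{BHL}. They proved it unbounded on a multi-dimensional ball by concentrating the resources in a set of size $\e$, balancing their height against diffusion, and writing down an explicit sub-solution. We also concentrate resources in a set of size $\e$ and use an explicit comparison function, here as a trial function in \eqref{sigma}. The appropriate height is now of order $|\log\e|$. The weight $e^{\alpha m}$ is then a power of $\e$ whose exponent depends on $\alpha$, so that a thin corridor of resources can be made to open at a chosen advection rate. In effect we build a small non-convex habitat, where harm is possible by \cite{CL}, inside the convex one.

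The restrictions on $S$ need other tools. For (Q1) we compare \eqref{main_eq} with a model in which growth and diffusion alternate with period $\alpha$. The comparison uses Segal's operator inequality \cite{Segal} and the reverse logarithmic Sobolev inequality of Bakry and Ledoux \cite{BL}.

Section 2 constructs the examples. Section 3 proves the lower estimates and completes the proof of Theorem \ref{main_thm}. Section 4 contains some remarks.

\section{Construction of resources with prescribed growth rates}

In this section $\Omega$ need not be convex, and $0=\alpha_0<\alpha_1<\dots<\alpha_N$ are fixed. Our profiles will be piecewise constant. Two lemmas allow us to smooth them and to attain prescribed values exactly.

\begin{lemma}\label{lem_cont}
If $m_k$ is bounded in $L^\infty(\Omega)$, $m_k\to m$ a.e., and $\alpha^{(k)}\to\alpha$, then $\sigma(\alpha^{(k)};d,m_k)\to\sigma(\alpha;d,m)$.
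\end{lemma}

\begin{proof}
Put $\omega_k=e^{\alpha^{(k)}m_k}$ and $\omega=e^{\alpha m}$. A fixed trial function and dominated convergence give $\liminf\sigma(\alpha^{(k)};d,m_k)\ge\sigma(\alpha;d,m)$. Maximizers $\psi_k$ with $\int_\Omega\omega_k\psi_k^2=1$ are bounded in $H^1(\Omega)$. Every subsequence therefore has a further subsequence converging to some $\psi$, weakly in $H^1$ and strongly in $L^2$. Along it, $\int_\Omega\omega\psi^2=1$, $\int_\Omega\omega_km_k\psi_k^2\to\int_\Omega\omega m\psi^2$, and $\omega_k^{1/2}\nabla\psi_k\rightharpoonup\omega^{1/2}\nabla\psi$ in $L^2$. Weak lower semicontinuity of the norm gives the opposite inequality for the upper limit.
\end{proof}

\begin{lemma}\label{lem_PM}
Let $\Pi=\prod_{j=0}^N[p_j^-,p_j^+]$, and let $p\mapsto m_p$ be continuous from $\Pi$ to $L^\infty(\Omega)$. Assume that each $m_p$ is constant outside a fixed compact set $K\subset\Omega$. Let $s\in\R^{N+1}$, and assume for each $j$ that $\sigma(\alpha_j;d,m_p)-s_j$ is negative on the face $\{p_j=p_j^-\}$ and positive on the face $\{p_j=p_j^+\}$. Then there is $m\in C^\infty(\overline\Omega)$, constant outside any prescribed neighborhood of $K$, with $\sigma(\alpha_j;d,m)=s_j$ for all $j$.
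\end{lemma}

\begin{proof}
Extend $m_p$ to $\R^n$ by its constant value, and let $m_{p,k}$ be its standard mollification at scale $1/k$. If $p^{(k)}\to p$, then $m_{p^{(k)},k}\to m_p$ boundedly and a.e. By Lemma \ref{lem_cont} and compactness of $\Pi$, the continuous functions $p\mapsto\sigma(\alpha_j;d,m_{p,k})$ converge uniformly to $p\mapsto\sigma(\alpha_j;d,m_p)$. So the sign conditions hold for $m_{p,k}$ when $k$ is large. The Poincar\'e--Miranda theorem \cite{Miranda} states that $N+1$ continuous functions on $\Pi$ with these sign conditions have a common zero. This gives the required $m=m_{p,k}$.
\end{proof}

We shall repeatedly use the following consequence of the Cauchy--Schwarz inequality. If $I$ is an interval, $\omega$ is a positive weight and $\psi\in H^1(I)$, then
\begin{equation}\label{line}
\psi(t)^2\le2\psi(t')^2+2\int_I\omega^{-1}\int_I\omega\,(\psi')^2\qquad\text{for}\;\;t,t'\in I.
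\end{equation}
We write $L=|\log\e|$ and $\Theta(t)=\min\{1,\max\{1-t,0\}\}$. Once $\alpha$ and $m$ are specified, we put
\[
\|\psi\|^2:=\int_\Omega e^{\alpha m}(\psi^2+|\nabla\psi|^2).
\]
By \eqref{sigma}, for any $b\in\R$ and $0<\delta\le d$,
\begin{equation}\label{upper}
\int_\Omega e^{\alpha m}(m-b)\psi^2\le\delta\|\psi\|^2\ \ \text{for all}\ \psi
\quad\Longrightarrow\quad\sigma(\alpha)\le b+\delta.
\end{equation}

Now let $n\ge2$. After a translation, $[-\ell,\ell]^n\subset\Omega$ for some $\ell>0$. Fix $-1<y_1<\dots<y_N<1$ and $\gamma>0$ with $2\gamma<\min_j(\alpha_j-\alpha_{j-1})$, and set
\[
\kappa:=\frac{\gamma}{2\alpha_N}<\frac14 .
\]
For small $\e>0$ we introduce a chamber $Q$, a wall $W$ around it, and a box $Q'$ just outside the wall:
\[
Q=(-\e,\e)^n,\qquad W=\{\e\le|x|_\infty<2\e\},\qquad Q'=(2\e,4\e)\times(-\e,\e)^{n-1},
\]
where $|x|_\infty=\max_k|x_k|$. We join $Q$ to $Q'$ by $N$ disjoint corridors $T_i$, each with a gate $G_i$:
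\begin{align*}
T_i&=(-\e,4\e)\times(\e y_i,\,\e y_i+\e^{3+\kappa})\times(-\e,\e)^{n-2},\\
G_i&=T_i\cap\{\e\le x_1<\e+\e^{1+2\kappa}\}.
\end{align*}
Put $T=\bigcup_iT_i$. Given $b<c$ and $a_i\in[\alpha_i-\gamma,\alpha_i+\gamma]$, define
\begin{equation}\label{mep}
\mep(x)=\begin{cases}
\kappa L/a_i &\text{for}\;\;x\in T_i\setminus G_i,\\
-\kappa L/(\alpha_i+\gamma) &\text{for}\;\;x\in G_i,\\
c &\text{for}\;\;x\in Q\setminus T,\\
-4L/\alpha_1 &\text{for}\;\;x\in W\setminus T,\\
b &\text{elsewhere}.
\end{cases}
\end{equation}
The exponents are chosen so that the $i$-th corridor is effectively open just for $a_i<\alpha<\alpha_i+\gamma$. Note that $\mep$ does not depend on $d$.

\begin{proposition}\label{prop2}
Fix $d>0$, $c\in\R$ and $j\in\{1,\dots,N\}$. As $\e\to0$, the following hold uniformly for $a_1,\dots,a_N$ as above and $b$ in a compact subset of $(-\infty,c)$.
\begin{enumerate}
\item[(a)] $\sigma(0;d,\mep)\to b$.
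\item[(b)] If $a_j=\alpha_j+\gamma$, then $\sigma(\alpha_j;d,\mep)\ge c-o(1)$.
\item[(c)] If $a_j=\alpha_j-\gamma$, then $\sigma(\alpha_j;d,\mep)\le b+o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Below, $C$ is independent of $\e$, $a_i$, $b$ and $\psi$. We take $\e$ so small that $\mep>c$ on $T_i\setminus G_i$, and $\mep<b$ on $G_i$ and on $W\setminus T$.

(a) The function $\mep-b$ is bounded by $CL$ and vanishes for $|x|_\infty>4\e$. Applying \eqref{line} in $x_1\in(-\ell,\ell)$ and averaging in $t'$, we get $\int_\Omega|\mep-b|\psi^2\le C\e L\|\psi\|_{H^1}^2$. Hence $\sigma(0)\le b+C\e L$ by \eqref{upper}. The trial function $\psi=1$ gives $\sigma(0)\ge b-C\e L$.

(b) Choose a Lipschitz function $\chi:\R\to[0,1]$ with $\chi=1$ near $y_i$ for $i<j$ and $\chi=0$ near $y_i$ for $i\ge j$. Our comparison function is
\begin{equation}\label{trial}
\psi_\e(x)=\chi\Bigl(\frac{x_2}{\e}\Bigr)\Theta\Bigl(\frac{|x|_\infty-\e}{\e^{1+2\kappa}}\Bigr)
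+\Bigl(1-\chi\Bigl(\frac{x_2}{\e}\Bigr)\Bigr)\Theta\Bigl(\frac{|x|_\infty-\e}{\e}\Bigr).
\end{equation}
It equals $1$ in $Q$, vanishes outside $Q\cup W$, and satisfies $|\nabla\psi_\e|\le C\e^{-1-2\kappa}$. We estimate $\int e^{\alpha_j\mep}|\nabla\psi_\e|^2$ on the three kinds of pieces of $W$.

On $W\setminus T$ the weight is at most $\e^4$, so the integral is at most $C\e^{n+2-4\kappa}$.

On $T_i$ with $i<j$, the gradient is supported in $G_i$, and $|G_i|\le C\e^{n+2+3\kappa}$. The integral is at most
\[
C\e^{n+2+3\kappa}\,\e^{-2-4\kappa}\,\e^{\kappa\alpha_j/(\alpha_i+\gamma)}
=C\e^{\,n+\kappa(\alpha_j/(\alpha_i+\gamma)-1)},
\]
and here $\alpha_j>\alpha_i+\gamma$.

On $T_i$ with $i\ge j$, we have $|\nabla\psi_\e|\le1/\e$ and $|T_i|\le C\e^{n+2+\kappa}$. The integral is at most
\[
C\e^{n+2+\kappa}\,\e^{-2}\,\e^{-\kappa\alpha_j/a_i}=C\e^{\,n+\kappa(1-\alpha_j/a_i)},
\]
and here $a_i\ge\alpha_j+\gamma$.

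All three contributions are $o(\e^n)$. Moreover, $\mep\ge c$ on $Q\cup W$ except on $W\setminus T$ and on the gates, so
\[
\int_\Omega e^{\alpha_j\mep}(\mep-c)\psi_\e^2\ge-CL\e^{n+2},\qquad
\int_\Omega e^{\alpha_j\mep}\psi_\e^2\ge e^{\alpha_jc}(2\e)^n.
\]
Inserting $\psi_\e$ in \eqref{sigma} proves (b).

(c) Let $\alpha=\alpha_j$ and $\psi\in H^1(\Omega)$, and write $\I(A)=\int_A\psi^2$. The weight $e^{\alpha\mep}$ is bounded below, uniformly in $\e$, on $Q$, on $T_i\setminus G_i$ and on $\Omega\cap\{x_1>2\e\}$. Applying \eqref{line} in $x_1\in(2\e,\ell)$ gives
\begin{equation}\label{c1}
\I(Q')\le C\e\|\psi\|^2.
\end{equation}
Next let $B$ be $Q$ or $Q'$, and put $h=\e^{2+\kappa}$. The set $T_i\cap B$ is the slice of $B$ over an $x_2$-interval of length $\e h$. Apply \eqref{line} with $\omega=1$ in $x_2\in(-\e,\e)$. Average one of $t,t'$ over the short interval and the other over $(-\e,\e)$, and integrate in the remaining variables. This yields
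\begin{equation}\label{c2}
\begin{aligned}
h^{-1}\I(T_i\cap B)&\le\I(B)+C\e^2\|\psi\|^2,\\
\I(B)&\le4h^{-1}\I(T_i\cap B)+C\e^2\|\psi\|^2.
\end{aligned}
\end{equation}

We now use $a_j=\alpha_j-\gamma$. Put $\theta=\kappa\gamma/(\alpha_N+\gamma)\in(0,1)$. Along each line in $T_j$ parallel to the $x_1$-axis,
\[
\int_{-\e}^{4\e}e^{-\alpha_j\mep}\,dx_1
\le5\e^{1+\kappa\alpha_j/(\alpha_j-\gamma)}+\e^{1+2\kappa-\kappa\alpha_j/(\alpha_j+\gamma)}
\le6\e^{1+\kappa+\theta}.
\]
Hence \eqref{line}, with $\omega=e^{\alpha_j\mep}$, $t\in(-\e,\e)$ and $t'=t+3\e$, gives
\[
\I(T_j\cap Q)\le2\I(T_j\cap Q')+Ch\e^\theta\|\psi\|^2.
\]
Together with \eqref{c1} and \eqref{c2}, this shows that
\begin{equation}\label{c3}
\I(Q)\le C\e^\theta\|\psi\|^2.
\end{equation}

It remains to treat the resources in the corridors. The set $T_i\setminus G_i$ consists of $T_i\cap Q$ and the part $T_i^+$ beyond the gate, which contains $T_i\cap Q'$. By \eqref{line} in $x_1$,
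\[
\I(T_i^+)\le C\I(T_i\cap Q')+C\e^2\|\psi\|^2.
\]
The first inequality of \eqref{c2} then gives $\I(T_i\setminus G_i)\le C\e^2\|\psi\|^2$. Since $a_i>\gamma$, we have $\kappa\alpha_j/a_i<1/2$, and so $e^{\alpha_j\mep}(\mep-b)\le CL\e^{-1/2}$ on $T_i\setminus G_i$. Finally, $\mep\le b$ outside $Q\cup\bigcup_i(T_i\setminus G_i)$. Using \eqref{c3}, we arrive at
\[
\int_\Omega e^{\alpha_j\mep}(\mep-b)\psi^2\le C(\e^\theta+L\e^{3/2})\|\psi\|^2,
\]
and (c) follows from \eqref{upper}.
\end{proof}

\begin{theorem}\label{thm_real}
Let $d>0$ and $s\in\R^{N+1}$. Assume one of the following:
\begin{enumerate}
\item[(i)] $n\ge2$ and $s_0<s_j$ for $j=1,\dots,N$;
\item[(ii)] $n=1$ and $s_0<s_1<\dots<s_N$.
\end{enumerate}
Then there is $m\in C^\infty(\overline\Omega)$, constant outside any prescribed open ball in $\Omega$, such that $\sigma(\alpha_j;d,m)=s_j$ for $j=0,\dots,N$.
\end{theorem}

\begin{proof}
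(i) Place the origin in the prescribed ball. Take $c=1+\max_js_j$ and $\eta>0$ with $s_0+\eta<\min_{j\ge1}s_j$. Use the parameters
\[
p=(b,a_1,\dots,a_N)\in[s_0-\eta,s_0+\eta]\times\prod_{j=1}^N[\alpha_j-\gamma,\alpha_j+\gamma]
\]
in \eqref{mep}. For small $\e$, Proposition \ref{prop2} gives all the sign conditions of Lemma \ref{lem_PM}, and that lemma gives $m$.

(ii) Take distinct points $z_1,\dots,z_N$ in the prescribed interval, numbers $\beta_i\in(\alpha_{i-1},\alpha_i)$, and $\eta>0$ such that the intervals $[s_j-\eta,s_j+\eta]$ are disjoint. For $p_j\in[s_j-\eta,s_j+\eta]$ define
\[
m_p(x)=\begin{cases}
p_i &\text{for}\;\;|x-z_i|<\e,\\
-2L/\beta_i &\text{for}\;\;\e\le|x-z_i|<2\e,\\
p_0 &\text{elsewhere}.
\end{cases}
\]
By Lemma \ref{lem_PM}, it suffices to show that $\sigma(\alpha_j;d,m_p)\to p_j$ uniformly in $p$ as $\e\to0$.

The trial function $1$ gives $\sigma(0)\ge p_0-C\e L$. For $j\ge1$ take $\psi=\Theta((|x-z_j|-\e)/\e)$. Since $\alpha_j>\beta_j$,
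\[
\int_\Omega e^{\alpha_jm_p}\bigl(|m_p-p_j|\psi^2+d(\psi')^2\bigr)\le C\e^{2\alpha_j/\beta_j-1}=o(\e),
\]
whereas $\int_\Omega e^{\alpha_jm_p}\psi^2\ge\e/C$. Thus $\sigma(\alpha_j)\ge p_j-o(1)$.

For the upper bound, let $j\ge0$. We have $m_p\le p_j$ outside the intervals $\{|x-z_i|<\e\}$ with $i>j$. For such $i$, apply \eqref{line} with $\omega=e^{\alpha_jm_p}$ on $(z_i-\e,z_i+\ell)$, where $\ell$ is fixed and small, and average in $t'\in(z_i+2\e,z_i+\ell)$. Since $\alpha_j<\beta_i$,
\[
\int_{|x-z_i|<\e}\psi^2\le C\e\bigl(1+\e^{1-2\alpha_j/\beta_i}\bigr)\|\psi\|^2=o(1)\|\psi\|^2 .
\]
Now \eqref{upper} gives $\sigma(\alpha_j)\le p_j+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio_thm}]
In \eqref{mep} take $N=2$, $b=-1$, $c=1$, $a_1=\alpha_1+\gamma$ and $a_2=\alpha_2-\gamma$. For small $\e$, Proposition \ref{prop2} gives
\[
\sigma(\alpha_1;R,\mep)>0>\sigma(\alpha_2;1/R,\mep).
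\]
By Lemma \ref{lem_cont}, the same holds for a mollification $m$ of $\mep$. Hence $\lambda_*(\alpha_1)<1/R$ and $\lambda_*(\alpha_2)\ge R$. The latter is finite because $m$ is positive somewhere.
\end{proof}

\section{Lower estimates of the growth rate}

From now on $\Omega$ is convex. Let $P_t=e^{td\Delta}$ be the Neumann heat semigroup. It is self-adjoint, compact and injective on $L^2(\Omega)$, and it has a smooth positive kernel on $\overline\Omega\times\overline\Omega$.

The next lemma is the reverse logarithmic Sobolev inequality of \cite{BL}; see also \cite[Section 5.5]{BGL}. We need a strict version on a domain with boundary, so we include a proof. It follows the maximum principle argument of Hamilton \cite{Ham}.

\begin{lemma}\label{lem_ent}
Let $g\in C(\overline\Omega)$ be positive and nonconstant, and let $w=P_tg$. Then for every $t>0$,
\[
Z(\cdot,t):=P_t(g\log g)-w\log w-td\,\frac{|\nabla w|^2}{w}
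\]
is nonnegative and not identically zero.
\end{lemma}

\begin{proof}
The function $Z$ is smooth on $\overline\Omega\times(0,\infty)$. It tends to zero uniformly as $t\to0$, because $\sqrt t\,\|\nabla P_tg\|_\infty\to0$. This last limit is clear when $g$ is replaced by $P_\tau g$ with $\tau>0$. It follows for $g$ from $P_\tau g\to g$ in $C(\overline\Omega)$ and the standard bound $\|\nabla P_tv\|_\infty\le Ct^{-1/2}\|v\|_\infty$.

Direct calculation gives
\[
(\partial_t-d\Delta)(w\log w)=-d\frac{|\nabla w|^2}{w},\qquad
(\partial_t-d\Delta)\frac{|\nabla w|^2}{w}=-2d\,w|D^2\log w|^2 .
\]
Since $\partial_\nu w=0$ and $\Omega$ is convex, we have $\partial_\nu|\nabla w|^2\le0$ on $\partial\Omega$ (\cite{CH,Matano}). Therefore
\[
(\partial_t-d\Delta)Z=2td^2w|D^2\log w|^2\ge0\;\;\text{in}\;\Omega,\qquad
\partial_\nu Z\ge0\;\;\text{on}\;\partial\Omega .
\]
The maximum principle yields $Z\ge0$, and integration yields
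\[
\frac{d}{dt}\int_\Omega Z\ge2td^2\int_\Omega w|D^2\log w|^2 .
\]
If the right side vanished at some $t>0$, then $\log w(\cdot,t)$ would be affine with zero normal derivative, hence constant. This is impossible because $P_t$ is injective. So $\int_\Omega Z(\cdot,t)>0$.
\end{proof}

Let $M_t$ denote multiplication by $e^{tm}$. With the operator norm of $L^2(\Omega)$, put
\[
\Lambda(t):=\|M_{t/2}P_tM_{t/2}\|_{\mathrm{op}}=\|M_{t/2}P_{t/2}\|_{\mathrm{op}}^2,\qquad
\Gamma(t):=\frac{\log\Lambda(t)}{t}.
\]
Thus $\Gamma(t)$ is the growth rate of a population that alternately grows and diffuses, each for a time $t$.

\begin{theorem}\label{thm_convex}
Let $\Omega$ be convex, $d>0$, and let $m\in C(\overline\Omega)$ be nonconstant. Then
\begin{equation}\label{chain}
\sigma(\alpha)>\Gamma(\alpha)\ge\sigma(0)\qquad\text{for every}\;\;\alpha>0.
\end{equation}
\end{theorem}

\begin{proof}
The second inequality is a case of Segal's lemma \cite{Segal}, whose proof we recall. The self-adjoint operator $M_{t/2}P_tM_{t/2}$ is similar to $M_tP_t$. So $\Lambda(t)$ is the spectral radius of $M_tP_t$, and
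\[
\Lambda(t)\le\|M_tP_t\|_{\mathrm{op}}=\Lambda(2t)^{1/2},\qquad\text{that is,}\qquad\Gamma(t)\le\Gamma(2t).
\]
Let $\varphi$ be a maximizer for $\sigma(0)$ with $\int_\Omega\varphi^2=1$. The spectral theorem gives $\int_\Omega(P_{t/2}\varphi)^2\ge1-td\int_\Omega|\nabla\varphi|^2$. Hence, as $t\to0$,
\[
\Lambda(t)\ge\int_\Omega(1+tm)(P_{t/2}\varphi)^2\ge1+t\sigma(0)+o(t).
\]
It follows that $\Gamma(\alpha)\ge\liminf_{k\to\infty}\Gamma(2^{-k}\alpha)\ge\sigma(0)$.

We turn to the first inequality and write $\Lambda=\Lambda(\alpha)$. The operator $M_{\alpha/2}P_\alpha M_{\alpha/2}$ is compact and self-adjoint with a positive kernel. Its norm $\Lambda$ is therefore an eigenvalue with a positive eigenfunction, which we write as $e^{\alpha m/2}f$. This means
\begin{equation}\label{eig}
P_\alpha g=\Lambda f,\qquad g:=e^{\alpha m}f .
\end{equation}
In particular, $f$ is smooth and positive on $\overline\Omega$. If $g$ were constant, then $f$ and $m$ would be constant too. So Lemma \ref{lem_ent} applies to $g$, and $\int_\Omega g\,Z(\cdot,\alpha)>0$.

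By the symmetry of $P_\alpha$ and \eqref{eig}, the three terms of this integral are
\begin{align*}
\int_\Omega g\,P_\alpha(g\log g)&=\Lambda\int_\Omega fg\log g
=\Lambda\int_\Omega e^{\alpha m}f^2(\alpha m+\log f),\\
\int_\Omega g\,w\log w&=\Lambda\int_\Omega e^{\alpha m}f^2(\log\Lambda+\log f),\\
\alpha d\int_\Omega g\,\frac{|\nabla w|^2}{w}&=\Lambda\alpha d\int_\Omega e^{\alpha m}|\nabla f|^2,
\end{align*}
where $w=w(\cdot,\alpha)=\Lambda f$. The terms containing $\log f$ cancel. Dividing by $\alpha\Lambda$, we obtain
\[
\int_\Omega e^{\alpha m}(mf^2-d|\nabla f|^2)>\Gamma(\alpha)\int_\Omega e^{\alpha m}f^2 .
\]
Taking $\psi=f$ in \eqref{sigma} completes the proof.
\end{proof}

\begin{theorem}\label{thm_1d}
Let $\Omega$ be an interval, $d>0$, and let $m\in C(\overline\Omega)$ be nonconstant. Then $\sigma(\alpha)$ is strictly increasing for $\alpha\ge0$.
\end{theorem}

\begin{proof}
Fix $\alpha\ge0$, and let $\varphi>0$ be a maximizer in \eqref{sigma}. Put $V=m-\sigma(\alpha)$, $E=e^{\alpha V}$ and $J=E\varphi'$. The Euler--Lagrange equation reads $dJ'=-EV\varphi$ in $\Omega$, with $J=0$ on $\partial\Omega$. For $\beta\ge0$ let
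\[
F(\beta)=\int_\Omega e^{\beta V}\bigl(V\varphi^2-d(\varphi')^2\bigr).
\]
Then $F(\alpha)=0$, and $F(\beta)>0$ implies $\sigma(\beta)>\sigma(\alpha)$. We have
\[
F'(\alpha)=\int_\Omega EV^2\varphi^2-d\int_\Omega EV(\varphi')^2 .
\]
To control the last term, we use the identity
\[
0=-\frac{d^2}{3}\int_\Omega\Bigl(\frac{J^3}{\varphi}\Bigr)'
=d\int_\Omega E^3V(\varphi')^2+\frac{d^2}{3}\int_\Omega E^3\frac{(\varphi')^4}{\varphi^2}.
\]
Adding the two formulas gives
\[
F'(\alpha)=\int_\Omega EV^2\varphi^2+d\int_\Omega EV(E^2-1)(\varphi')^2
+\frac{d^2}{3}\int_\Omega E^3\frac{(\varphi')^4}{\varphi^2}.
\]
Since $V(e^{2\alpha V}-1)\ge0$ and $V\not\equiv0$, this is positive. Hence $\sigma(\beta)>\sigma(\alpha)$ for all $\beta>\alpha$ sufficiently close to $\alpha$.

By Lemma \ref{lem_cont}, $\sigma$ is continuous. On any compact interval of $[0,\infty)$, its maximum is therefore attained only at the right endpoint. This proves the theorem.
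\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Theorems \ref{thm_1d} and \ref{thm_convex} show that $S$ is contained in the stated set for $n=1$ and $n\ge2$, respectively. Theorem \ref{thm_real} gives the reverse inclusions. The functions $m$ obtained there are nonconstant because $s_0\ne s_1$.
\end{proof}

\section{Concluding remarks}

We finish by restating the results for the threshold $\lambda_*$ and for the dynamics of \eqref{main_eq}. Let $\Omega$ be convex and $0<\lambda_*(0)<\infty$. For $d=1/\lambda_*(0)$ we have $\sigma(0)=0$, so \eqref{chain} gives
\[
\lambda_*(\alpha)<\lambda_*(0)\qquad\text{for every}\;\;\alpha>0 .
\]
This is the global form of the theorem of Cosner and Lou. A species that persists under random diffusion in a convex habitat persists at every advection rate. Convexity was used only for the sign of $\partial_\nu|\nabla w|^2$, and the examples in \cite{CL} show that it cannot simply be omitted.

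For $n=1$, Theorem \ref{thm_1d} shows in the same way that $\lambda_*$ is strictly decreasing as long as it is positive and finite. The advection rates at which the species persists form a half-line or the empty set. The one-dimensional examples of Section 2 reflect this: a hostile wall closes as $\alpha$ grows, and there is no room for a corridor through it.

For $n\ge2$, Theorem \ref{thm_real} and Proposition \ref{prop1} realize every pattern of persistence and extinction at finitely many positive advection rates. This holds for any habitat and any diffusion rate, with resources that are constant outside an arbitrarily small ball. While all corridors are closed, the population in the favorable chamber is protected from dilution. When the concentrated resources in a corridor attract enough individuals, the corridor drains the chamber into the surrounding habitat. At a still larger advection rate its gate closes again. As in \cite{IK}, a set of vanishing size thus destroys a law that holds on every interval.

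Our results concern a single species. In the competition model of \cite{CCL1,CCL2}, an invader follows $\nabla m$, but its local growth rate is $m$ minus the density of the resident. The cancellation in the proof of Theorem \ref{thm_convex} does not carry over directly to that situation, and we leave the corresponding question open.

\end{document}
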